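\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\remarks}{{\bf Remarks:  }}
\newcommand{\examples}{{\bf Examples:  }}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\hb}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}
\newcommand{\T}{{\cal T}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\rk}{{\rm rk}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt

\title{\bf Framed quiver moduli, Chow rings, and plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit bases are constructed for the Chow rings of framed quiver moduli. For every quiver with a loop at each vertex and for every stability, there is a basis indexed by plane trees, once the primes not exceeding the largest entry of the dimension type are inverted. For the trivial stability and an arbitrary quiver, products of Schur polynomials form a basis over the integers. An integral presentation is given for all quivers and all stabilities.
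\end{abstract}

\section{Introduction}

For a quiver without oriented cycles, M.~Reineke \cite{R1} realized the framed moduli space $\M_{d,n}$ as a tower of Grassmann bundles. From this he obtained a complete description of its Chow ring \cite[Theorem 5.2]{R1}, including a basis of products of Schur polynomials, defining relations and the Poincar\'e polynomial. The tower is lost if the quiver has oriented cycles. It is also lost if the underlying representation is required to be semistable for a non-trivial stability, as in the smooth models of \cite{ER}.\\[1ex]
Generators and relations with rational coefficients are known in general, by work of H.~Franzen \cite{F1,F3} and of Franzen and Reineke \cite{FR}. The Betti numbers are given by alternating sums \cite{ER}. Neither description singles out a basis. For the trivial stability, a cell decomposition was constructed in \cite{R2,ER}. In this case, Franzen and S.~Mozgovoy \cite{FM}, extending \cite{F2}, found a basis of the rational cohomology consisting of monomials in Chern classes. This is the closest earlier result. Its proof uses the cells, and for other stabilities the existence of a cell decomposition is an open problem.\\[2ex]
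The purpose of this paper is to construct bases without using cells. The main result, Theorem \ref{main}, applies to {\it every stability}, every framing and every dimension type $d$, for any quiver with at least one loop at each vertex $i$ with $d_i\geq 2$. The other arrows are arbitrary; in particular, no symmetry of the Euler form is assumed. The basis is indexed by plane trees satisfying ballot conditions. Its elements are symmetrized products of differences of Chern roots, and it is a basis over ${\bf Z}[1/N!]$ for $N=\max_id_i$.\\[1ex]
The framed moduli are defined in section \ref{defs}. The induction requires framing arrows in both directions, so these are admitted from the start. Section \ref{real} gives the presentation of the Chow ring over the integers (Theorem \ref{pres}) and an exact sequence which lowers the dimension type. In section \ref{geo}, torus actions are used to split a framing into single arrows.\\[1ex]
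Section \ref{coho} contains the two basis theorems. Theorem \ref{schur} extends the integral Schur basis of \cite{R1} to all quivers, and its proof also makes the basis of \cite{FM} integral. Theorem \ref{main} is then proved by filtering symmetric polynomials according to how many variables have to be set to zero to annihilate them.\\[2ex]
One would like to have an explicit integral basis for all quivers and all stabilities at once. This is not achieved here. For non-trivial stabilities, vertices of dimension at least two without a loop are not covered, which excludes, for example, general Kronecker moduli. The last example of the paper shows that our construction needs both the loops and the denominators.

\section{Definition of framed quiver moduli}\label{defs}

Let $k$ be an algebraically closed field. Let $Q$ be a finite quiver with set of vertices $I$, possibly with loops and oriented cycles. Its Euler form is $\langle d,e\rangle=\sum_id_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j$. We identify vertices with basis elements of ${\bf Z}I$ and put
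$$\inn(i)=\sum_{\alpha:j\rightarrow i}j,\qquad \out(i)=\sum_{\alpha:i\rightarrow j}j.$$
A framing is a pair $n,m\in{\bf N}I$. It defines a quiver $\widetilde{Q}$, obtained from $Q$ by adding a vertex $\infty$, together with $n_i$ arrows $i\rightarrow\infty$ and $m_i$ arrows $\infty\rightarrow i$ for each $i\in I$. For $d\in{\bf N}I$, let $R=R_{d,n,m}$ be the space of representations of $\widetilde{Q}$ on the vector spaces $k^{d_i}$ at $i\in I$ and $k$ at $\infty$. The group $G=\prod_{i\in I}{\rm GL}_{d_i}(k)$ acts on $R$ by base change.\\[1ex]
A stability is a linear map $\theta:{\bf Z}I\rightarrow{\bf R}$ such that $\theta(e)\not=0$ for all $0\not=e\in{\bf N}I$. Given $d$, we extend it to $\widetilde{Q}$ by $\theta(\infty)=-\theta(d)$, and we write $\theta(U)=\theta(\dimv U)$.

\begin{definition} A point $X\in R$ is stable if $\theta(U)<0$ for all subrepresentations $0\not=U\not=X$. The framed moduli space $\M_{d,n,m}$ is the quotient of the set $R^s$ of stable points by $G$.
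\end{definition}

The value $\theta(U)$ of such a subrepresentation is never zero, and for fixed $d$ only finitely many signs of $\theta$ matter. Thus \cite{Ki} applies: $R^s\rightarrow\M_{d,n,m}$ is a principal $G$-bundle, and $\M_{d,n,m}$ is smooth and is projective over ${\rm Spec}\,k[R]^G$. The standard representations of $G$ induce universal bundles $\V_i$ of rank $d_i$. We denote the integral Chow ring by $A_{d,n,m}=A^*(\M_{d,n,m})$.\\[2ex]
\examples
\begin{enumerate}
\item Let $m=0$ and $\theta(i)>0$ for all $i\in I$. A point is a representation $M$ of $Q$ with a graded map $f$ to a space of dimension type $n$. It is stable if ${\rm Ker}f$ contains no non-zero subrepresentation. We get the space $\M_{d,n}$ of \cite{R1}, and speak of the trivial stability.
\item Let $\mu=\Theta/\dim$ be the slope function of some $\Theta:{\bf Z}I\rightarrow{\bf Z}$. Take $n=0$ and $\theta=\Theta-(\mu(d)+\varepsilon)\dim$ for a small irrational $\varepsilon>0$. A point is stable if $M$ is $\mu$-semistable and all proper subrepresentations containing the framing vectors have smaller slope. These are the smooth models of \cite{ER}. Their duals arise for $m=0$ and $\varepsilon<0$.
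\end{enumerate}

\section{Realization of the Chow ring by symmetric polynomials}\label{real}

\subsection{Generators and relations}

Let $D$ be a set with a map $D\rightarrow I$, $a\mapsto\bar a$, called the type, whose fibres have cardinalities $d_i$. Let $W$ be the group of type preserving permutations of $D$, and let
$$\Lambda_d={\bf Z}[x_a: a\in D]^W=A_G^*(R).$$
Here the $x_a$ of type $i$ are the Chern roots of $\V_i^*$. We put $\Lambda_d=0$ if $d\not\in{\bf N}I$. For $n\in{\bf N}I$ we write $x^n=\prod_ax_a^{n_{\bar a}}$, in each of the rings $\Lambda_d$. In particular, $x^i$ is the product of all variables of type $i$.\\[1ex]
The shuffle product \cite{KS} of $f\in\Lambda_e$ and $g\in\Lambda_{d-e}$ is
$$f*g=\sum_Sf(x_S)\,g(x_{D\setminus S})\prod_{a\in S,\ b\in D\setminus S}(x_a-x_b)^{-\langle\bar a,\bar b\rangle}\in\Lambda_d,$$
where $S$ runs over the subsets of $D$ with $e_i$ elements of type $i$ for all $i$. It is associative, and $x^n(f*g)=(x^nf)*(x^ng)$.\\[1ex]
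We use the standard localization formula behind this product (see \cite{Br,KS}). Let $P\subset G$ be a parabolic subgroup containing the diagonal torus, with Weyl group $W_P$, and let $R'\subset R$ be a $P$-stable subspace. Then the equivariant Chow ring of $G\times^PR'$ is ${\bf Z}[x_a]^{W_P}$, and push-forward along the proper map $G\times^PR'\rightarrow R$ is
\begin{equation}\label{push}
f\mapsto\sum_{\sigma\in W/W_P}\sigma\Big(f\cdot\frac{{\rm eu}(R/R')}{{\rm eu}(\mathfrak{g}/\mathfrak{p})}\Big),
\end{equation}
where ${\rm eu}$ denotes the product of the weights. A matrix entry from $a$ to $b$ has weight $x_a-x_b$, with the convention $x_\infty=0$.

\begin{theorem}\label{pres} For every quiver, stability and framing, we have $A_{d,n,m}=\Lambda_d/J_{d,n,m}$, where $J_{d,n,m}$ is the ${\bf Z}$-span of the elements
$$(x^nf)*g\ \mbox{ for }\theta(e)>0,\qquad g*(x^mf)\ \mbox{ for }\theta(e)<0,$$
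with $0\not=e\leq d$, $f\in\Lambda_e$ and $g\in\Lambda_{d-e}$.
\end{theorem}

With rational coefficients, this is the tautological presentation of \cite{F1} and \cite[Theorem 8.1]{FR}. We include a proof since integral coefficients are needed.\\[1ex]
\proof Let $Z=R\setminus R^s$. By \cite{EG}, the sequence $A^G_*(Z)\rightarrow\Lambda_d\rightarrow A_{d,n,m}\rightarrow0$ is exact. For each dimension type $u\leq d+\infty$ with $\theta(u)>0$, let $Y_u$ be the variety of pairs of a point of $R$ and a subrepresentation of dimension type $u$. It has the form $G\times^PR'$. By (\ref{push}), the image of $A_*^G(Y_u)$ in $\Lambda_d$ is spanned by the elements of the first kind if $u=e$, and by those of the second kind if $u=d+\infty-e$.\\[1ex]
It remains to show that $\coprod_uY_u\rightarrow Z$ is surjective on equivariant Chow groups. For this it suffices that it is surjective on $K$-points for all fields $K\supset k$. Indeed, $G$-torsors over fields are trivial, so this property passes to the mixed spaces of \cite{EG}. Every subvariety downstairs is then the birational image of one upstairs.\\[1ex]
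Let $X\in Z(K)$. Over $\overline{K}$, choose a subrepresentation $U$ with $\theta(U)$ maximal, and of maximal dimension among these. If $\theta(U')=\theta(U)$, then $\theta(U+U')+\theta(U\cap U')=2\theta(U)$, which forces $U'\subset U$. So $U$ is the only subrepresentation of its dimension type $u$. The image $U''/U$ of a homomorphism $U\rightarrow X/U$ is a quotient of $U$, so $\theta(U''/U)\geq0$, and hence $U''=U$. The fibre of $Y_u$ over $X$ thus has a single geometric point, with tangent space ${\rm Hom}(U,X/U)=0$. It is therefore a $K$-point.\hb

Taking $e=d\not=0$ shows that
\begin{equation}\label{vanish}
A_{d,0,m}=0\ \mbox{ if }\theta(d)>0,\qquad A_{d,n,0}=0\ \mbox{ if }\theta(d)<0.
\end{equation}

\subsection{An exact sequence}

Fix $i\in I$, and let $\partial:\Lambda_d\rightarrow\Lambda_{d-i}$ be the map which sets one variable of type $i$ to zero. It is surjective with kernel $x^i\Lambda_d$; this includes the case $d_i=0$. We have
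\begin{equation}\label{der}
\partial((x^if)*g)=(x^{\inn(i)}f)*\partial g,\qquad \partial(g*(x^if))=\pm\,\partial g*(x^{\out(i)}f).
\end{equation}
To see this, let $x_c$ be the variable which is set to zero. The summands in which $x_c$ is an argument of $x^if$ vanish. In the others, the factors of the shuffle kernel involving $x_c$ multiply $x^if$ by $x^{\inn(i)-i}$, resp.~by $\pm x^{\out(i)-i}$.

\begin{proposition}\label{exact} If $n_i,m_i\geq1$, there is an exact sequence
$$A_{d,n-i,m-i}\stackrel{x^i}{\longrightarrow}A_{d,n,m}\stackrel{\partial}{\longrightarrow}A_{d-i,\,n-i+\inn(i),\,m-i+\out(i)}\longrightarrow0.$$
In particular, $A_{d,i,i}\simeq A_{d-i,\inn(i),\out(i)}$ for $d\not=0$.
\end{proposition}

\proof We have $x^iJ_{d,n-i,m-i}\subset J_{d,n,m}$. By (\ref{der}), the map $\partial$ sends $J_{d,n,m}$ onto the ideal of relations of the third term. This gives the sequence. For the last claim, note that $A_{d,0,0}=0$ by (\ref{vanish}).\hb

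This is a version for symmetric polynomials of the deletion-contraction principle for spanning trees; see \cite{PS} for related algebras attached to graphs.

\section{Geometry of framed moduli}\label{geo}

\subsection{Torus actions}

Choose an integer weight $w_\alpha$ for each arrow of $\widetilde{Q}$. The covering quiver $\widehat{Q}$ has vertices $I\times{\bf Z}$, and an arrow $(i,h)\rightarrow(j,h+w_\alpha)$ for each $\alpha:i\rightarrow j$ in $Q$ and each $h$. It is framed by an arrow $(i,-w_\alpha)\rightarrow\infty$ for each $\alpha:i\rightarrow\infty$, and by an arrow $\infty\rightarrow(i,w_\alpha)$ for each $\alpha:\infty\rightarrow i$. Its stability is $\theta(i,h)=\theta(i)$.\\[1ex]
For a dimension type $\hat d$ lifting $d$, denote the corresponding framed moduli space by $\widehat{\M}_{\hat d}$. It involves only a finite part of $\widehat{Q}$. We represent $\hat d$ by a function $h:D\rightarrow{\bf Z}$, and put $h(\infty)=0$. Define $\iota:\Lambda_{\hat d}\rightarrow\Lambda_d$ by
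\begin{equation}\label{iota}
\iota(f)=\sum_{\sigma\in W/{\rm Stab}(h)}\sigma\left(f\cdot\frac{\prod_{\alpha:\bar a\rightarrow\bar b,\ h(b)>h(a)+w_\alpha}(x_a-x_b)}{\prod_{\bar a=\bar b,\ h(b)>h(a)}(x_a-x_b)}\right),
\end{equation}
where $a$ and $b$ run over $D\cup\{\infty\}$, and $\alpha$ runs over arrows of $\widetilde{Q}$. In the following, $\Gamma$ denotes a subring of ${\bf Q}$.

\begin{proposition}\label{bb} Assume that every oriented cycle of $\widetilde{Q}$ has non-negative total weight.
\begin{enumerate}
\item If $B_{\hat d}\subset\Lambda_{\hat d}$ spans $A^*(\widehat{\M}_{\hat d})\otimes\Gamma$ for each $\hat d$, then the union of the sets $\iota(B_{\hat d})$ spans $A_{d,n,m}\otimes\Gamma$.
\item We have $\rk A_{d,n,m}=\sum_{\hat d}\rk A^*(\widehat{\M}_{\hat d})$.
\end{enumerate}
\end{proposition}

\proof Let $t\in{\bf G}_m$ multiply the map attached to $\alpha$ by $t^{w_\alpha}$. This induces an action on $\M=\M_{d,n,m}$ and on the $\V_i$. A monomial in the matrix entries which is invariant under the diagonal torus of $G$ is a product of monomials along oriented cycles. So $k[R]^G$ is spanned by functions which scale by non-negative powers of $t$. Since $\M$ is projective over ${\rm Spec}\,k[R]^G$, every point of $\M$ has a limit for $t\rightarrow0$.\\[1ex]
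By \cite{BB}, the smooth quasi-projective variety $\M$ is therefore the disjoint union of the attracting sets $X_1,X_2,\ldots$ of its fixed components. These are smooth and locally closed, they are affine bundles over the components, and they can be numbered so that each $U_s=X_1\cup\ldots\cup X_s$ is open.\\[1ex]
We recall the description of these pieces from \cite{We,KW,BF}. At a fixed point, the action on the fibres of the $\V_i$ turns the representation into one of the framed quiver $\widehat{Q}$. The two notions of stability agree, because the subrepresentation $U$ in the proof of Theorem \ref{pres} is unique, hence graded. So the fixed components are the non-empty $\widehat{\M}_{\hat d}$. A point of an attracting set is an equivariant map ${\bf A}^1\rightarrow\M$. By the Rees construction, which also applies to families, this is a representation with increasing filtrations $F$, such that $\alpha(F_h)\subset F_{h+w_\alpha}$ and the associated graded representation is stable.\\[1ex]
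Let $P$ be the stabilizer of the filtration defined by $h:D\rightarrow{\bf Z}$, and let $R'\subset R$ be the space of representations compatible with it. Restricting $G\times^PR'\rightarrow R$ to the preimage of $R^s$ and dividing by $G$ gives a proper map $\pi:Y\rightarrow\M$ with $Y$ irreducible. By the above, $\pi$ maps an open subset of $Y$ isomorphically onto the attracting set $X_s$ of $\widehat{\M}_{\hat d}$. Being the image of a section, this subset is closed in $\pi^{-1}(X_s)$, so it equals $\pi^{-1}(X_s)$. By (\ref{push}), the class $\iota(f)=\pi_*f$ thus comes from a class on $\overline{X_s}$ whose restriction to $X_s$ is the pull-back of $f\in A^*(\widehat{\M}_{\hat d})$. The first claim follows by excision.\\[1ex]
For the second claim, we use rational ${\bf G}_m$-equivariant Chow groups. Those of $X_s$ are $A^*(\widehat{\M}_{\hat d})_{\bf Q}[z]$. The Euler class of the normal bundle of $X_s$ is a polynomial in $z$ whose leading coefficient is a non-zero integer, so it is not a zero divisor. By the self-intersection formula, the sequences
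$$0\rightarrow A^{{\bf G}_m}_*(X_s)_{\bf Q}\rightarrow A^{{\bf G}_m}_*(U_s)_{\bf Q}\rightarrow A^{{\bf G}_m}_*(U_{s-1})_{\bf Q}\rightarrow0$$
are exact. Hence $A^{{\bf G}_m}_*(\M)_{\bf Q}$ is a free ${\bf Q}[z]$-module of the stated rank. Its quotient by $z$ is $A_*(\M)_{\bf Q}$ by \cite[Corollary 2.3]{Br}.\hb

\subsection{Splitting the framing}

Call an ordered decomposition $(n,m)=\sum_{s=1}^r(n^s,m^s)$ {\it admissible} if, for $s<s'$, there is no path in $Q$ from the support of $m^s$ to the support of $n^{s'}$. Paths of length zero are included. For symmetric polynomials $f_1,\ldots,f_r$, put
$$f_1\circ\ldots\circ f_r=(x^{v^1}f_1)*\ldots*(x^{v^r}f_r),\qquad v^s=\sum_{s'>s}n^{s'}+\sum_{s'<s}m^{s'}.$$

\begin{corollary}\label{split} For an admissible decomposition, $A_{d,n,m}\otimes\Gamma$ is spanned by the elements $f_1\circ\ldots\circ f_r$, where $d=d^1+\ldots+d^r$ and $f_s$ runs over any subset of $\Lambda_{d^s}$ spanning $A_{d^s,n^s,m^s}\otimes\Gamma$. Moreover,
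$$\rk A_{d,n,m}=\sum_{d^1+\ldots+d^r=d}\ \prod_s\rk A_{d^s,n^s,m^s}.$$
\end{corollary}

\proof Give weight $0$ to the arrows of $Q$, weight $s$ to the arrows counted by $m^s$, and weight $-s$ to those counted by $n^s$. By admissibility, Proposition \ref{bb} applies. The quiver $\widehat{Q}$ is a disjoint union of copies of $Q$. For $1\leq s\leq r$, the $s$-th copy is framed by $(n^s,m^s)$, and the other copies are unframed.\\[1ex]
The relations of Theorem \ref{pres} for $\widehat{Q}$ are spanned by tensor products of shuffle products. At least one factor of each is a relation for its own copy, because some component $e^s$ of $e$ has $\theta(e^s)$ of the same sign as $\theta(e)$. Conversely, taking $e$ within one copy gives all relations of that copy. So $A^*(\widehat{\M}_{\hat d})$ is the tensor product of the rings of the copies. By (\ref{vanish}), only the framed copies can occur. Finally, (\ref{iota}) gives $\iota(f_1\otimes\ldots\otimes f_r)=\pm f_1\circ\ldots\circ f_r$.\hb

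Consider the series $F_{n,m}=\sum_d\rk A_{d,n,m}\,t^d$, and put $F_i^+=F_{i,0}$ and $F_i^-=F_{0,i}$.

\begin{corollary}\label{series} We have $F_{n,m}=\prod_i(F_i^+)^{n_i}(F_i^-)^{m_i}$. The $F_i^\pm$ are the unique power series such that $F_i^\pm-1$ involves only monomials $t^d$ with $\pm\theta(d)>0$, and such that
\begin{equation}\label{fe}
F_i^+F_i^-=1+t_i\prod_{\alpha:j\rightarrow i}F_j^+\prod_{\alpha:i\rightarrow j}F_j^-\qquad\mbox{for all }i\in I,
\end{equation}
the products running over arrows of $Q$.
\end{corollary}

\proof The decomposition of a framing into single arrows is admissible if the arrows into $\infty$ come first. This gives the product formula. Equation (\ref{fe}) then follows from Proposition \ref{exact}, and the condition on the monomials from (\ref{vanish}). For $d\not=0$, equation (\ref{fe}) expresses the coefficient of $t^d$ in $F_i^++F_i^-$ through coefficients of lower degree. The sign of $\theta(d)$ decides to which of the two series it belongs. This proves uniqueness.\hb

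For the trivial stability these equations go back to \cite{R2}; see \cite{R3} for the relation of such series to wall-crossing.

\section{Cohomology}\label{coho}

\subsection{The trivial stability}

Let $S_{d,n}$ be the set of tuples $\lambda=(\lambda^i)_{i\in I}$ of partitions $\lambda^i_1\geq\ldots\geq\lambda^i_{d_i}\geq0$ with the following property, taken from \cite{ER}: for every $0\leq e\leq d$ with $e\not=d$, there is a vertex $j$ such that
\begin{equation}\label{park}
e_j<d_j\quad\mbox{and}\quad\lambda^j_{d_j-e_j}<n_j-\langle j,e\rangle.
\end{equation}
Let $s_\lambda\in\Lambda_d$ be the product of the Schur polynomials $s_{\lambda^i}$ in the variables of type $i$. In the notation of \cite{R1}, its class is $\prod_i\Delta_{\lambda^i}(c_t(\V_i)^{-1})$.

\begin{theorem}\label{schur} For an arbitrary quiver $Q$, the classes $s_\lambda$ for $\lambda\in S_{d,n}$ form a ${\bf Z}$-basis of $A^*(\M_{d,n})$.
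\end{theorem}

\proof Since $\theta$ is positive, the presentation of Theorem \ref{pres} does not depend on $m$, which we omit. We use induction on $\dim d$, and for fixed $d$ on $\dim n$. The case $d=0$ is clear. If $d\not=0$ and the supports of $n$ and $d$ are disjoint, then $x^n=1$ is a relation, and (\ref{park}) fails for $e=0$. So $A_{d,n}=0$ and $S_{d,n}=\emptyset$.\\[1ex]
Otherwise, choose $i$ with $n_i,d_i\geq1$ and put $n'=n-i+\inn(i)$. By Proposition \ref{exact}, we have an exact sequence
$$A_{d,n-i}\stackrel{x^i}{\longrightarrow}A_{d,n}\stackrel{\partial}{\longrightarrow}A_{d-i,n'}\longrightarrow0.$$
All $F_j^-$ equal $1$, so Corollary \ref{series} gives $F_n=F_{n-i}+t_iF_{n'}$. The kernel of the first map therefore has rank zero. It vanishes because $A_{d,n-i}$ is free by induction.\\[1ex]
Suppose that $\lambda^i_{d_i}\geq1$, and let $\mu$ arise by subtracting $1$ from all parts of $\lambda^i$. Then $s_\lambda=x^is_\mu$, and $\lambda\in S_{d,n}$ if and only if $\mu\in S_{d,n-i}$.\\[1ex]
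Suppose that $\lambda^i_{d_i}=0$, and let $\mu$ arise by deleting this part. Then $\partial s_\lambda=s_\mu$. For $e_i=0$, condition (\ref{park}) holds with $j=i$, since $\langle i,e\rangle\leq0$. For $e_i\geq1$, we have $n_j-\langle j,e\rangle=n'_j-\langle j,e-i\rangle$. So $\lambda\in S_{d,n}$ if and only if $\mu\in S_{d-i,n'}$.\\[1ex]
The proposed basis thus consists of the image of a basis of $A_{d,n-i}$ and a lift of a basis of $A_{d-i,n'}$.\hb

\remarks
\begin{enumerate}
\item If $Q$ has no oriented cycles, this is the basis of \cite[Theorem 5.2]{R1}. For $e=d-i$, condition (\ref{park}) reads $\lambda^i_1\leq n_i-\langle i,d\rangle$. These inequalities imply (\ref{park}) for every $e$, with $j$ a sink of the support of $d-e$.
\item The Chern monomials $\prod_{i,l}c_l(\V_i^*)^{\lambda^i_l-\lambda^i_{l+1}}$ behave in the same way under $x^i$ and $\partial$. So the basis of \cite{FM} is also a basis over ${\bf Z}$.
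\end{enumerate}

\subsection{Stable trees}

From now on, $\theta$ is arbitrary and $Q$ has at least one loop at each vertex. Adding a loop at a vertex with $d_i\leq1$ only multiplies $\M_{d,n,m}$ by an affine space, so the assumption is no restriction at such vertices.\\[1ex]
Choose one loop at each vertex of $Q$, and let $\Omega$ be the set of all other arrows of $\widetilde{Q}$. An arrow $\alpha:i\rightarrow j$ in $\Omega$ defines an {\it outgoing slot} at $i$, leading to $j$, and an {\it incoming slot} at $j$, leading to $i$. We order the slots at each vertex of $\widetilde{Q}$ totally, with the incoming ones first.

\begin{definition} Trees are defined recursively. A tree of type $i\in I\cup\{\infty\}$ consists of a node of type $i$, its root, and of a finite, possibly empty, sequence of trees of type $j$ in each slot at $i$ which leads to a vertex $j\in I$. Slots leading to $\infty$ remain empty.
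\end{definition}

The dimension type $\dimv T\in{\bf N}I$ counts the nodes of each type $i\in I$, and we write $\theta(T)=\theta(\dimv T)$.

\begin{definition} A sequence $(T_1,\ldots,T_p)$ of trees is called
$$\begin{array}{ll}
\mbox{positive if}&\theta(T_l)+\ldots+\theta(T_p)>0\mbox{ for }l=1,\ldots,p,\\[.5ex]
\mbox{negative if}&\theta(T_1)+\ldots+\theta(T_l)<0\mbox{ for }l=1,\ldots,p.
\end{array}$$
A tree is stable if, at each of its nodes, the sequences in incoming slots are positive and those in outgoing slots are negative. The set of stable trees of type $\infty$ and dimension type $d$ is denoted by $\T_{d,n,m}$.
\end{definition}

\begin{lemma}\label{count} The cardinality of $\T_{d,n,m}$ equals $\rk A_{d,n,m}$.
\end{lemma}

\proof Let $E_i$ be the generating series of stable trees of type $i\in I$. Let $H_i^+$ and $H_i^-$ be those of positive and of negative sequences of such trees. By definition,
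$$E_i=t_i\prod_{\alpha:j\rightarrow i}H_j^+\prod_{\alpha:i\rightarrow j}H_j^-,$$
where $\alpha$ runs over the arrows of $Q$ other than the chosen loops.\\[1ex]
We now use the classical factorization from the theory of random walks (see \cite{Sp}). For any sequence $(T_1,\ldots,T_p)$, the partial sums $\theta(T_1)+\ldots+\theta(T_l)$ for $0\leq l\leq p$ are pairwise distinct. Cutting after $T_l$ produces a positive sequence followed by a negative one if and only if the $l$-th partial sum is the largest. Hence $H_i^+H_i^-=(1-E_i)^{-1}$, that is, $H_i^+H_i^-=1+E_iH_i^+H_i^-$. This is equation (\ref{fe}), the last two factors accounting for the chosen loop. By Corollary \ref{series}, we get $H_i^\pm=F_i^\pm$. So the generating series $\prod_i(H_i^+)^{n_i}(H_i^-)^{m_i}$ of stable trees of type $\infty$ equals $F_{n,m}$.\hb

We now attach polynomials to a tree $T$ of type $\infty$ and dimension type $d$.\\[1ex]
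The {\it height} $h$ of the root is $0$. The roots of the trees in an outgoing (resp.~incoming) slot of a node $a$ have height $h(a)+1$ (resp.~$h(a)-1$).\\[1ex]
Each slot of each node has an address $(s_1,l_1,s_2,l_2,\ldots,s_q)$: starting at the root, enter the slot $s_1$, go to the root of its $l_1$-th tree, enter the slot $s_2$, and so on. A slot lies {\it to the left} of another one if neither address is an initial segment of the other, and its address is lexicographically smaller.\\[1ex]
An {\it edge} is any triple $(\alpha,a,b)$ of two nodes $a,b$ and an arrow $\alpha:\bar a\rightarrow\bar b$ in $\Omega$. Its tail is the outgoing slot $\alpha$ of $a$, and its head is the incoming slot $\alpha$ of $b$. It is a {\it branch} if $b$ is the root of one of the trees in its tail, or $a$ is the root of one of the trees in its head.

\begin{definition} An edge $(\alpha,a,b)$ is passive if it is not a branch and its head does not lie to the left of its tail. It is an inversion if $h(b)>h(a)+1$, or if it is passive and $h(b)=h(a)+1$. Let ${\rm inv}(T)$ be the number of inversions, and define
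$$b_T=\sum_\varphi\ \prod_{(\alpha,a,b)\ {\rm inversion}}(x_{\varphi(a)}-x_{\varphi(b)})\in\Lambda_d,$$
where $\varphi$ runs over the type preserving bijections from the set of nodes to $D\cup\{\infty\}$. Define $c_T$ in the same way, using all passive edges instead of the inversions.
\end{definition}

This definition is modelled on external activity of spanning trees, which governs the toric case where all $d_i\leq1$.

\subsection{Quivers whose only cycles are loops}

In this subsection we assume that $Q$ arises from a quiver without oriented cycles by adding exactly one loop at each vertex. The shuffle product then has no denominators. Its kernel has one factor $x_a-x_b$ for each arrow $\bar a\rightarrow\bar b$ in $\Omega$, with $a\in S$ and $b\in D\setminus S$. For the sake of the induction, we allow any order of the slots at $\infty$ for which the decomposition of the framing into single arrows is admissible.

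\begin{lemma}\label{prod} Let $T$ be a tree of type $\infty$. For $s=1,\ldots,r$, let $T^s$ be the tree, for a framing with one arrow, obtained by keeping only the $s$-th of the $r$ slots of the root. Then $c_T=\pm c_{T^1}\circ\ldots\circ c_{T^r}$.
\end{lemma}

\proof An edge within some $T^s$ is passive in $T$ if and only if it is so in $T^s$. An edge from a non-root node of $T^s$ to one of $T^{s'}$, for $s\not=s'$, is passive if and only if $s<s'$. These edges give the shuffle kernel. Finally, consider an edge between $\infty$ and a non-root node of $T^s$ which uses the framing arrow $s'\not=s$. If it ends in $\infty$, it is passive if and only if $s'>s$. If it starts in $\infty$, it is passive if and only if $s'<s$. These edges give the factors $\pm x^{v^s}$.\hb

\begin{proposition}\label{span} Assume that $d_i!$ is invertible in $\Gamma$ for all $i$. Then the $c_T$ for $T\in\T_{d,n,m}$ span $A_{d,n,m}\otimes\Gamma$.
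\end{proposition}

\proof We extend scalars to $\Gamma$ and use induction on $\dim d$, for all framings and admissible orders simultaneously. The case $d=0$ is clear, and so is the empty framing, by (\ref{vanish}). By Corollary \ref{split} and Lemma \ref{prod}, it suffices to treat $d\not=0$ and a framing with one arrow. So let $(n,m)$ be $(i,0)$ or $(0,i)$. Write $J=J_{d,n,m}$, and let $B$ be the sum of $J$ and the span of the $c_T$ for $T\in\T_{d,n,m}$. We have to show that $B=\Lambda_d$.\\[1ex]
{\it Step 1: a filtration.} In each ring $\Lambda_e$, let $K_p$ be the kernel of $\partial^{p+1}$, where $\partial$ refers to the vertex $i$. Put $n'=\inn(i)-i$ and $m'=\out(i)-i$. For $f\in K_j$ and $g\in K_l$, we have
\begin{equation}\label{leib}
\partial^{j+l}(f*g)=\pm\binom{j+l}{j}(x^{ln'}\partial^jf)*(x^{jm'}\partial^lg).
\end{equation}
Indeed, a subset $S$ can only contribute if it contains exactly $j$ of the $j+l$ variables which are set to zero. The shuffle kernel has no factor joining two variables of type $i$, so all choices of these $j$ variables contribute equally. The factors of the kernel involving the vanishing variables become $x^{ln'}$ and $\pm x^{jm'}$.\\[1ex]
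{\it Step 2: leading terms of trees.} Let $T=(T_1,\ldots,T_p)$ be any sequence of stable trees of type $i$, viewed as a tree of type $\infty$. Let $a_1,\ldots,a_p$ be their roots. Remove $\infty$ and merge $a_1,\ldots,a_p$ into a new root, listing first the slots of $a_1$ which lead to $I$, then those of $a_2$, and so on. This gives a stable tree $T'$ for the framing $(pn',pm')$. The order of its slots is admissible, since a path from the support of $m'$ to that of $n'$ would give an oriented cycle through $i$ and another vertex. Every stable tree for this framing arises from a unique such sequence. We claim that
\begin{equation}\label{lead}
\partial^pc_T=\pm\,p!\,x^ic_{T'};\quad\mbox{in particular, }c_T\in K_p.
\end{equation}
The passive edges of $T$ involving $\infty$ are those joining it to the nodes of type $i$ other than $a_1,\ldots,a_p$. So the only bijections $\varphi$ which survive $\partial^p$ assign the vanishing variables to $a_1,\ldots,a_p$, in one of $p!$ ways, and these edges then contribute $\pm x^i$. There are no edges between the $a_l$. The edges of $T$ not involving $\infty$ thus correspond bijectively to the edges of $T'$, and this correspondence preserves passivity. This proves (\ref{lead}).\\[1ex]
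{\it Step 3: $x^i\Lambda_{d-pi}\subset\partial^pB$ for $1\leq p\leq d_i$.} By induction, $\Lambda_{d-pi}$ is spanned by $J_{d-pi,pn',pm'}$ and by the $c_{T'}$, for sequences $T$ of length $p$ and dimension type $d$ as in Step 2.\\[1ex]
Consider a relation $(x^{pn'}f)*g$ with $f\in\Lambda_e$ and $\theta(e)>0$. Choose $\tilde g$ with $\partial^p\tilde g=x^ig$. Then $(x^if)*\tilde g$ lies in $J$, because $n\leq i$. By (\ref{leib}), its image under $\partial^p$ is $\pm x^i((x^{pn'}f)*g)$. The relations with $\theta(e)<0$ are obtained in the same way from $\tilde g*(x^if)\in J$.\\[1ex]
Now consider $c_{T'}$. If $T$ is stable, then $x^ic_{T'}\in\partial^pB$ by (\ref{lead}). If not, we can cut $T$ into sequences $U=(T_1,\ldots,T_j)$ and $V=(T_{j+1},\ldots,T_p)$ such that
$$\theta(U)>0\ \mbox{ if }(n,m)=(0,i),\qquad\theta(V)<0\ \mbox{ if }(n,m)=(i,0).$$
In both cases, $c_U*c_V\in J$ by Theorem \ref{pres}. By (\ref{leib}), (\ref{lead}) and Lemma \ref{prod},
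$$\partial^p(c_U*c_V)=\pm\,p!\,x^i\big((x^{(p-j)n'}c_{U'})*(x^{jm'}c_{V'})\big)=\pm\,p!\,x^ic_{T'}.$$
Since $p!$ is invertible, we again have $x^ic_{T'}\in\partial^pB$.\\[1ex]
{\it Step 4: conclusion.} The relations with $e=d$ show that $K_0=x^i\Lambda_d\subset J$. Let $f\in K_p$ with $1\leq p\leq d_i$. Then $\partial^pf\in x^i\Lambda_{d-pi}$, so by Step 3, $f$ is congruent modulo $B$ to an element of $K_{p-1}$. It follows that $\Lambda_d=K_{d_i}\subset B$.\hb

\subsection{The basis for an arbitrary stability}

Passing to a covering quiver removes the assumption on oriented cycles and yields the main result.

\begin{theorem}\label{main} Let $Q$ be a quiver with at least one loop at each vertex. Let the stability $\theta$, the framing $(n,m)$ and the dimension type $d$ be arbitrary, and put $N=\max_id_i$.
\begin{enumerate}
\item The classes $b_T$ for $T\in\T_{d,n,m}$ form a basis of $A^*(\M_{d,n,m})\otimes{\bf Z}[1/N!]$.
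\item The Poincar\'e polynomial of $\M_{d,n,m}$ is
$$\sum_l\rk A^l(\M_{d,n,m})\,q^l=\sum_{T\in\T_{d,n,m}}q^{{\rm inv}(T)}.$$
\item The space $\M_{d,n,m}$ is non-empty if and only if $\T_{d,n,m}$ is.
\end{enumerate}
\end{theorem}

\proof Let $\Gamma={\bf Z}[1/N!]$. Give weight $0$ to the chosen loops and weight $1$ to all arrows in $\Omega$. Then Proposition \ref{bb} applies. The quiver $\widehat{Q}$ has exactly one loop at each vertex, and all its other arrows raise the second coordinate. So Proposition \ref{span} applies to each $\widehat{\M}_{\hat d}$, with the orders of slots induced from $\widetilde{Q}$.\\[1ex]
Give each node $a$ of a tree $T\in\T_{d,n,m}$ the type $(\bar a,h(a))$. This defines a bijection $T\mapsto\widehat{T}$ onto the set of stable trees of type $\infty$ for $\widehat{Q}$ whose dimension type lifts $d$. The edges of $\widehat{T}$ are the edges $(\alpha,a,b)$ of $T$ with $h(b)=h(a)+1$. In (\ref{iota}), the factors belonging to the chosen loops cancel the denominator, and the remaining factors belong to the edges with $h(b)>h(a)+1$. Hence $\iota(c_{\widehat{T}})=b_T$.\\[1ex]
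By Propositions \ref{bb} and \ref{span}, the $b_T$ span $A_{d,n,m}\otimes\Gamma$. By Lemma \ref{count}, their number is the rank of this module, so they form a basis. The other two claims follow, since $b_T$ is homogeneous of degree ${\rm inv}(T)$.\hb

\remark For $k={\bf C}$, the odd cohomology of $\M_{d,n,m}$ vanishes and the integral cycle map is an isomorphism. This follows from \cite[Theorem 5.1]{FR} and the remark after it, applied to $\widetilde{Q}$. So Theorems \ref{pres}, \ref{schur} and \ref{main} also describe singular cohomology.\\[2ex]
\examples Let $Q$ have two vertices $i$ and $j$, a loop at each of them, and one arrow $i\rightarrow j$. Let $(n,m)=(0,i)$. Each node has just one slot which can be filled. We write its content in brackets after the node, and omit the root $\infty$.
\begin{enumerate}
\item Let $d=2i+3j$, $\theta(i)=3-\varepsilon$ and $\theta(j)=-2-\varepsilon$. There are six stable trees:
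$$\begin{array}{lc@{\qquad}lc}
T&{\rm inv}(T)&T&{\rm inv}(T)\\ \hline
i(j\,j\,j)\,i&0&i(j\,j(i)\,j)&2\\
i(j\,j)\,i(j)&1&i(j\,j(i(j)))&2\\
i(j\,j\,j(i))&1&i(j(i(j))\,j)&3
\end{array}$$
So this smooth model has Poincar\'e polynomial $(1+q)(1+q+q^2)$.
\item Let $d=2i+j$, $\theta(i)=1-\varepsilon$ and $\theta(j)=-2-\varepsilon$. Write $x_1,x_2$ for the variables of type $i$, and $y$ for the one of type $j$. Theorem \ref{pres} gives the ring ${\bf Z}[y]/(y^2)$, with $x_1+x_2=2y$. The stable trees are $i(j)\,i$ and $i(j(i))$, with classes $2$ and $-2y$. So the prime $2$ has to be inverted for these classes to form a basis.

If the loops are removed, the moduli space becomes empty, because the kernel of the arrow is destabilizing. For vertices without loops, equation (\ref{fe}) suggests allowing at most one tree in each slot. The tree $i(j(i))$ satisfies this restriction, so this rule does not extend Theorem \ref{main} to quivers without loops.
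\end{enumerate}

\end{document}
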